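\documentclass[prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\order}[1]{\mathcal{O}(#1)}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Unambiguous Tidal Deformabilities of Neutron Stars in scalar-Gauss-Bonnet Gravity\\ and a Sharp Weak-Field Bound on Their Deviation from General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tidal deformability of a neutron star can test gravity only if the stellar response can be separated from the applied field. In shift-symmetric scalar-Gauss-Bonnet gravity, Saffer and Yagi made this separation by truncating the perturbation equations. We show that no truncation is needed for the gravitational quadrupole. For any coupling $\alpha$, the Gauss-Bonnet corrections to the applied field decay faster than the response, and the deformability read from the metric is the coefficient in the worldline effective action. We then express the $\order{\alpha^2}$ correction as one convergent integral, valid to all orders in the compactness $C$. At leading order in $C$, we prove that every radially stable barotropic star obeys $\delta\Lambda/\Lambda\le-(2560/11)\zeta C^6$ at fixed mass $M$, where $\zeta=16\pi\alpha^2/M^4$. Equality holds only at constant density. For constant density we correct the published leading coefficient and obtain the first relativistic term, $\delta\Lambda=-(1280/11)\zeta C\,[1-39C/14+\order{C^2}]$. We also solve the Newtonian polytrope of unit index in closed form.
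\end{abstract}
\maketitle

\section{Introduction}

A neutron star (NS) in a binary acquires a quadrupole moment proportional to the tidal field of its companion. The constant of proportionality $\lambda$ affects the gravitational-wave phase~\cite{FH,Hinderer} and has been constrained with GW170817~\cite{LVC}. In general relativity (GR), $\Lambda=\lambda/M^5$ is tied to the compactness $C=M/R$ by a relation that depends only weakly on the equation of state (EoS)~\cite{Maselli}. Independent measurements of $\Lambda$ and $C$ can therefore test the theory of gravity.

Saffer and Yagi~\cite{SY} developed this test for shift-symmetric scalar-Gauss-Bonnet (sGB) gravity, working to second order in the coupling $\alpha$. They identified the applied field by requiring its large-distance series to terminate~\cite{Pani}. This fails for the full equations, so they truncated the source in a post-Minkowskian expansion. They also solved the full equation as a check, assuming that the applied field does not contaminate the $r^{-3}$ term. Whether it does was left open.

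Later work has clarified the general problem. Xu, Gao and Shao computed tidal deformabilities of scalarized stars in massive sGB gravity~\cite{Xu}. Creci, Hinderer and Steinhoff identified the tidal coefficients of the worldline effective field theory (EFT) in scalar-tensor gravity~\cite{Creci}. Katagiri \textit{et al.} proposed a convention that fixes the response in any perturbative extension of GR~\cite{Katagiri}. Closest to our subject, Diedrichs, Tsujikawa and Yagi~\cite{DTY} gave the static perturbation equations of Horndeski theories. They matched these to the EFT for a minimally coupled scalar and for the Damour--Esposito-Far\`ese model, and commented briefly on sGB gravity. In the two models they matched, the $r^{-3}$ term \emph{is} contaminated. Wang \textit{et al.} found that the usual identification can also fail in cubic gravity~\cite{Wang}. The assumption of Ref.~\cite{SY} thus needs a proof.

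We obtain three results, summarized in Table~\ref{tab}. First, we prove that assumption for any $\alpha$ and identify the resulting $\lambda$ with the EFT coefficient. Second, we derive an integral formula, Eq.~\eqref{eq:main}, for the $\order{\alpha^2}$ correction at arbitrary compactness. Third, we reduce it in the Newtonian limit to an expression of definite sign. This gives the sharp, EoS-independent inequality~\eqref{eq:bound}. Evaluating the formula for constant density also shows that the analytic coefficient in Ref.~\cite{SY} is too large by a factor $19/12$.

\begin{table}[h]
\begin{tabular}{l|c|c}
\hline\hline
 & Ref.~\cite{SY} & this work\\ \hline
separation of tide and response & for a truncated source & full equations, any $\alpha$\\
sign of $\delta\Lambda$ & negative in examples & negative for all stable stars (Newtonian limit)\\
$\delta\Lambda$ at constant density & $-\frac{6080}{33}\zeta C$ & $-\frac{1280}{11}\zeta C\left(1-\frac{39}{14}C\right)$\\
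\hline\hline
\end{tabular}
\caption{Results for the quadrupolar tidal deformability in sGB gravity.}
\label{tab}
\end{table}

Section~\ref{sec:theory} gives the static field equations. Section~\ref{sec:tidal} constructs the deformed star and its deformability. Section~\ref{sec:results} derives the bound and discusses the size of the effect, and Sec.~\ref{sec:end} concludes. We use $G=c=1$ and signature $(-,+,+,+)$. A prime denotes $d/dr$.

\section{scalar-Gauss-Bonnet Gravity}
\label{sec:theory}

\subsection{Action}

In the normalization of Ref.~\cite{SY}, the action is
\begin{equation}
\int d^4x\sqrt{-g}\left[\frac{{}^{(4)}\!R}{16\pi}-\frac12(\nabla\varphi)^2+\alpha\varphi\,\mathcal G\right]+S_{\rm m},
\label{eq:action}
\end{equation}
where $\mathcal G$ is the Gauss-Bonnet invariant. The matter is a perfect fluid whose energy density $\rho(p)$ is continuous, piecewise smooth and nondecreasing for $p>0$. The density may jump at the stellar surface. We define
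\begin{equation}
\beta=64\pi\alpha,\qquad \zeta=16\pi\alpha^2/M^4 .
\end{equation}

\subsection{Field Equations}

The field equations are $\Box\varphi=-\alpha\mathcal G$ and
\begin{equation}
{}^{(4)}G_{\mu\nu}=8\pi\left(T^{\rm m}_{\mu\nu}+T^\varphi_{\mu\nu}\right)-\beta\,\mathcal P_{\mu\gamma\nu\delta}\nabla^\gamma\nabla^\delta\varphi .
\end{equation}
Here $\mathcal P$ is the double dual of the Riemann tensor, with its sign chosen so that the two agree in vacuum.

Consider a static metric $-N^2dt^2+\gamma_{ij}dx^idx^j$. Let $D_i$ and $G_{ij}$ be the covariant derivative and Einstein tensor of $\gamma_{ij}$. Indices on $N$ and $\varphi$ denote $D_i$ derivatives, and $E_{ij}=N_{ij}/N$. In an orthonormal frame,
\begin{equation}
\mathcal P_{0i0j}=G_{ij},\qquad \mathcal P_{ikjl}=-\epsilon_{ikm}\epsilon_{jln}E^{mn},\qquad
\nabla_0\nabla_0\varphi=-N^k\varphi_k/N,\qquad \mathcal G=8G^{ij}E_{ij}.
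\end{equation}
The field equations become
\begin{subequations}
\begin{align}
-G^k{}_k&=8\pi\rho+4\pi\varphi_k\varphi^k-\beta G^{ij}\varphi_{ij},\label{eq:ham}\\
G_{ij}-E_{ij}+\gamma_{ij}E^k{}_k&=8\pi\left(p\gamma_{ij}+\varphi_i\varphi_j-\tfrac12\gamma_{ij}\varphi_k\varphi^k\right)
+\beta\left(G_{ij}\frac{N^k\varphi_k}{N}+\epsilon_{ikm}\epsilon_{jln}E^{mn}\varphi^{kl}\right),\label{eq:ij}\\
0&=D_i\left(N\varphi^i+8\alpha G^{ij}N_j\right).\label{eq:current}
\end{align}
\end{subequations}

\section{Constructing Tidally-deformed Neutron Stars}
\label{sec:tidal}

\subsection{Metric, Matter and Scalar Field Decomposition}

We use the Regge-Wheeler gauge and work to first order in the tidal field:
\begin{equation}
ds^2=-N^2(1+2nY)\,dt^2+\frac{1+2aY}{f}\,dr^2+r^2(1+2bY)\,d\Omega^2,\qquad \varphi\to\varphi+\chi Y .
\end{equation}
Here $Y$ is an $\ell=2$ spherical harmonic, and all other functions now depend on $r$ alone. The Euler equation gives the pressure perturbation $-(\rho+p)nY$. We abbreviate
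\begin{equation}
\nu=\frac{N'}{N},\qquad \mu=-\frac{f'}{2f},\qquad P=\beta f\varphi',\qquad Q=\beta f\nu .
\end{equation}
We do not expand these equations in $\alpha$ until Sec.~\ref{sec:formula}.

\subsection{Background}

Regularity at the center makes the radial current in Eq.~\eqref{eq:current} vanish, which is why these stars have no scalar charge~\cite{YSY,Lehebel}. Together with Eq.~\eqref{eq:ham} and the radial component of Eq.~\eqref{eq:ij}, this gives
\begin{subequations}\label{eq:bg}
\begin{align}
\varphi'&=8\alpha(1-f)\nu/r^2,\label{eq:phibg}\\
\left[(1-f)(r-P)\right]'&=8\pi r^2\rho+(1-f)\left(\mu+\tfrac12\nu\right)P,\\
2rf\nu&=1-f+8\pi r^2p+\tfrac12(5f-1)\nu P,
\end{align}
\end{subequations}
with $p'=-(\rho+p)\nu$. At large $r$ we have $P=\order{r^{-5}}$. Hence $f$ and $\nu$ differ from their Schwarzschild values at the physical mass $M$ by $\order{r^{-7}}$ and $\order{r^{-8}}$, in agreement with Ref.~\cite{SSY}.

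\subsection{Tidal Perturbation}

The perturbation equations are a special case of those in Ref.~\cite{DTY}. We derive a compact first-order form directly.

Let $\hat r$ be the unit normal to the surfaces of constant $r$, and let $q_{AB}$ be their metric. We split a symmetric tensor as
\begin{equation}
X_{\hat r\hat r}=X_r+\hat X_rY,\qquad X_{\hat rA}=\sqrt f\,X_vD_AY,\qquad
X_{AB}=(X_t+\hat X_tY)\,q_{AB}+X_T(D_AD_BY)^{\rm TF},
\end{equation}
where TF denotes the trace-free part. Define
\begin{equation}
c=rb'-a,\qquad d=n'-\nu a,\qquad e=\chi'-\varphi'a .
\end{equation}
The surfaces have extrinsic curvature $\sqrt f\,(1+cY)q_{AB}/r$ and Gaussian curvature $(1+4bY)/r^2$. The Gauss-Codazzi relations and the corresponding split of a Hessian give the components we need:
\begin{equation}
\begin{array}{c|ccc}
 & G_{ij} & E_{ij} & \varphi_{ij}\\ \hline
X_r & (f-1)/r^2 & (f\nu)'+(\mu+\nu)f\nu & (f\varphi')'+\mu f\varphi'\\
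X_t & f'/(2r) & f\nu/r & f\varphi'/r\\
\hat X_r & (2fc-4b)/r^2 & & \\
\hat X_t & & f(d+\nu c)/r-3n/r^2 & f(e+\varphi'c)/r-3\chi/r^2\\
X_v & -c/r & d+(\nu-1/r)n & e-\chi/r\\
X_T & -a & n & \chi
\end{array}
\end{equation}
The last tensor in Eq.~\eqref{eq:ij} has $\hat X_r=2(E_t\hat\varphi_t+\varphi_t\hat E_t)$, $X_v=-E_t\varphi_v-\varphi_tE_v$ and $X_T=-E_r\varphi_T-\varphi_rE_T$.

After using Eq.~\eqref{eq:phibg}, the trace-free, mixed and radial components of Eq.~\eqref{eq:ij} read
\begin{subequations}
\begin{align}
a+n&=s_1,\label{eq:TF}\\
c+rd+(r\nu-1)n&=s_2,\label{eq:rA}\\
2fc-4b+2rf(d+\nu c)-6n+8\pi r^2(\rho+p)n&=s_3,\label{eq:rr}
\end{align}
\end{subequations}
where
\begin{subequations}\label{eq:s}
\begin{align}
s_1&=\nu Pa+(P'+\mu P)n+\left[Q'+(\mu+\nu)Q\right]\chi,\\
s_2&=P\left[\nu c+d+\left(\nu-\frac1r\right)n\right]+Q\left(e-\frac{\chi}{fr}\right),\\
s_3&=P\left[6f\nu c-4\nu b+(3f-1)d-\frac{6n}{r}\right]+Q\left(2fe-\frac{6\chi}{r}\right).
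\end{align}
\end{subequations}
The scalar equation~\eqref{eq:current} becomes
\begin{equation}
\left[r^2N\sqrt f\,(\chi'-V_r)\right]'=\frac{6N}{\sqrt f}(\chi-V_Y),
\label{eq:chi}
\end{equation}
with
\begin{equation}
V_r=\frac{8\alpha}{r^2}\left[(1-f)n'-\nu(2fc-4b)\right],\qquad V_Y=\frac{4\alpha}{r}(2f\nu c-f'n).
\end{equation}

The system simplifies in terms of
\begin{equation}
S=Pn+Q\chi,\qquad Z=n+b-S/r .
\end{equation}
Indeed, Eqs.~\eqref{eq:s} imply $s_1+s_2=r(S/r)'+r\Sigma_Z$ and $s_3-2fs_2=-4S/r+P\Theta$, where
\begin{align}
\Sigma_Z&=(\mu+\nu)\frac Sr+\nu P\left(b'-\frac{2a}{r}\right)-\frac{(1-f)Q\chi}{fr^2},\\
\Theta&=4f\nu c-(1-f)d-4\nu b-\frac2r(1-f+rf\nu)n .
\end{align}
We eliminate $a$ on the left-hand sides with Eq.~\eqref{eq:TF}. Equation~\eqref{eq:rA}, and Eq.~\eqref{eq:rr} minus $2f$ times Eq.~\eqref{eq:rA}, then give
\begin{align}
r(n+b)'&=-2r\nu n+(1+r\nu)s_1+s_2,\\
2rf\nu\,(rb'-s_1)&=4Z+2\left[1-f-4\pi r^2(\rho+p)\right]n+P\Theta .\label{eq:bprime}
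\end{align}
Therefore
\begin{subequations}\label{eq:system}
\begin{align}
Z'&=-2\nu n+\nu s_1+\Sigma_Z,\\
n'&=-2\nu n-\frac{2Z+\left[1-f-4\pi r^2(\rho+p)\right]n}{r^2f\nu}+\nu s_1+\Sigma_n,
\qquad \Sigma_n\equiv\frac{s_2}{r}-\frac{P\Theta}{2r^2f\nu}.
\end{align}
\end{subequations}
No derivative of $\rho$ appears, so $n$ and $Z$ are continuous at the surface.

In GR the terms $s_1$, $\Sigma_Z$ and $\Sigma_n$ vanish. Define
\begin{equation}
w=\frac{N}{\sqrt f\,\nu}.
\end{equation}
The GR background equations give $w'/w=2\nu+[1-f-4\pi r^2(\rho+p)]/(r^2f\nu)$, which is minus the trace of the system~\eqref{eq:system}. Thus $w(Z_1n_2-n_1Z_2)$ is constant for any two GR solutions. Outside the star, the growing and decaying solutions~\cite{Hinderer} are
\begin{equation}
n_g=r^2-2Mr,\quad Z_g=-2Mr+2M^2,\qquad
n_d=\frac1{r^3}+\frac{3M}{r^4}+\dots,\quad Z_d=\frac{M}{2r^4}+\frac{2M^2}{r^5}+\dots,
\label{eq:GRext}
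\end{equation}
and $w(Z_gn_d-n_gZ_d)=-5/2$.

\subsection{Love Number and Tidal Deformability}

\subsubsection{Absence of the Ambiguity}

We consider a purely gravitational tidal field. This means that $n,a,b=\order{r^2}$ and that $\chi$ has no $r^2$ term. As usual, the fields have large-$r$ expansions in powers and logarithms that can be differentiated term by term.

Since $V_Y=\order{r^{-1}}$ and $V_r=\order{r^{-2}}$, Eq.~\eqref{eq:chi} gives $\chi=\order{r^{-1}}$. With $P=\order{r^{-5}}$ and $Q=\order{r^{-2}}$, we find $s_1,s_2=\order{r^{-4}}$ and $\Theta=\order{1}$. Equations~\eqref{eq:system} are then the GR equations on a Schwarzschild background of mass $M$, with sources $\order{r^{-6}}$ for $Z'$ and $\order{r^{-5}}$ for $n'$. The departure of the background from Schwarzschild contributes at these same orders.

Now vary the constants, writing $(n,Z)=A(r)(n_g,Z_g)+B(r)(n_d,Z_d)$. Using Eq.~\eqref{eq:GRext} and $w=\order{r^2}$, we obtain
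\begin{equation}
A'=\order{r^{-7}},\qquad B'=\order{r^{-2}} .
\label{eq:AB}
\end{equation}
Both functions have limits, which we call $A$ and $B=3A\lambda$. Each remainder contributes $\order{r^{-4}}$ to $n$, so
\begin{equation}
n=A\left(r^2-2Mr+\frac{3\lambda}{r^3}\right)+\order{r^{-4}}\qquad\text{for any }\alpha .
\label{eq:asym}
\end{equation}
The Gauss-Bonnet terms in the exterior equations generate nothing at or above the order $r^{-3}$ of the response. It does not matter that the growing series fails to terminate.

It remains to show that this $\lambda$ is the coefficient that enters the binary dynamics. We use the worldline EFT in dimensional regularization, with operators proportional to the field equations removed. The star has no scalar charge and its mass is independent of the asymptotic value of $\varphi$, so only derivatives of $\varphi$ appear on the worldline. The operators acting on static even-parity quadrupoles are $\frac14\lambda_{hh}\mathcal E_{ij}\mathcal E^{ij}$, with $\mathcal E_{ij}$ the tidal tensor, and two operators containing $\varphi_{ij}$~\cite{Creci,DTY}. All three coefficients have dimension (length)$^5$.

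A term $r^{2-k}$ in $n/A$ has a coefficient of dimension (length)$^k$. For $k\le5$, a tidal coefficient can therefore appear only by itself. Without a scalar tidal field only $\lambda_{hh}$ contributes, and it gives $3\lambda_{hh}/r^3$.

The remaining contributions are tree diagrams with one field point, one tidal insertion and any number of masses. A Gauss-Bonnet vertex has one scalar leg and at least two graviton legs. Its scalar line can end only on a second Gauss-Bonnet vertex. At least four disjoint graviton branches are thus attached to this line. At most two of them contain the field point or the tidal insertion, and each of the others contains a mass. Every diagram involving $\alpha$ consequently carries at least $\alpha^2M^2$ and has $k\ge6$.

In particular, no diagram of order $\alpha^2M$ exists that could require a counterterm of the kind found in Ref.~\cite{Wang}. Through $k=5$, the point-particle metric and its transformation to the Regge-Wheeler gauge are those of GR. These produce no $r^{-3}$ term in $n$~\cite{KS,DTY}. We conclude that
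\begin{equation}
\lambda=\lambda_{hh}
\end{equation}
to all orders in $\alpha$.

\subsubsection{Correction at $\order{\alpha^2}$}
\label{sec:formula}

We now compare an sGB star with the GR star of the same mass and EoS, and write $\delta$ for their difference at $\order{\alpha^2}$. From here on $f,N,\rho,p,n,Z$ and $R$ are the GR quantities, with $a=-n$ and $b=Z-n$. The functions $P$, $Q$ and $\chi$ are evaluated at their leading order in $\alpha$.

Setting $\delta f=-[(1-f)P+2\delta m]/r$ in Eqs.~\eqref{eq:bg} gives the background correction:
\begin{subequations}\label{eq:dbg}
\begin{align}
\delta m'&=4\pi r^2\delta\rho+\tfrac12(1-f)\left(\mu+\tfrac12\nu\right)P,\qquad \delta m(0)=\delta m(\infty)=0,\\
2r\,\delta(f\nu)&=-\delta f+8\pi r^2\delta p+\tfrac12(5f-1)\nu P,\\
\delta p'&=-(\rho+p)\delta\nu-(\delta\rho+\delta p)\nu .
\end{align}
\end{subequations}
Here $\delta\rho=(d\rho/dp)\delta p$, plus a Dirac term of weight $\rho(R^-)\delta R$ at the surface. The solution is unique provided the GR mass is not stationary with respect to the central pressure, which we assume.

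In GR, Eq.~\eqref{eq:bprime} is equivalent to $2rf\nu c=4Z+[2(1-f)+rf']n$. This simplifies $V_Y$ and gives $V_Y'-V_r=-32\alpha\nu Z/r^2$. Equation~\eqref{eq:chi} reduces to
\begin{equation}
\chi=\frac{8\alpha}{r^2}\left[2Z+(1-f)n\right]+u,\qquad
\left[N\sqrt f\left(r^2u'-32\alpha\nu Z\right)\right]'=\frac{6N}{\sqrt f}\,u,
\label{eq:u}
\end{equation}
with $u$ regular at the center and vanishing at infinity.\footnote{At large $r$, Eq.~\eqref{eq:u} gives $\chi=\alpha A[-16M/r-16M^2/r^2+\frac{256}{5}M^3r^{-3}\ln r]+\order{r^{-3}}$. The pure power series used in Ref.~\cite{SY} omits the logarithm. It does not affect Eq.~\eqref{eq:asym}, and we claim no priority for it; see also the discussion of sGB gravity in Ref.~\cite{DTY}.}

By Eqs.~\eqref{eq:system}, $\delta Z$ and $\delta n$ obey the GR system with the respective sources $\nu s_1-2n\delta\nu+\Sigma_Z$ and $\nu s_1-2n\delta\nu+\Sigma_n+\Sigma_0$, where
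\begin{equation}
\Sigma_0=b'\,\frac{\delta(f\nu)}{f\nu}+\frac{\delta f+4\pi r^2(\delta\rho+\delta p)}{r^2f\nu}\,n .
\end{equation}
We apply Green's identity by integrating the derivative of $w(Z\delta n-n\delta Z)$. This quantity vanishes at the center. At fixed $A$, Eq.~\eqref{eq:AB} shows that it tends to $-\frac{15}{2}A^2\delta\lambda$ at infinity. Hence
\begin{equation}
\boxed{\;\delta\lambda=-\frac{2J}{15A^2},\qquad
J=\int_0^\infty w\left[b\,(\nu s_1-2n\,\delta\nu)+Z(\Sigma_n+\Sigma_0)-n\Sigma_Z\right]dr\;}
\label{eq:main}
\end{equation}
and $\delta\Lambda=\delta\lambda/M^5$. The integrand falls off as $r^{-2}$, so the integral needs no regularization. We have made no expansion in $C$, and the tidal equation at $\order{\alpha^2}$ never has to be solved.

\section{Bound on the Deformability and Astrophysical Comparison}
\label{sec:results}

\subsection{Newtonian Limit}

We now keep the leading order in $C$. Let $m(r)$ be the enclosed mass, so that $\nu=m/r^2$, $w=1/\nu$ and $b=-n$. Define
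\begin{equation}
\cD=\frac{4\pi r^3\rho}{m},\qquad y=-\frac{2rZ}{m},\qquad U=\frac{64\pi\alpha^2m^2}{r^6},
\end{equation}
and note that $U(R)=4\zeta C^6$. The GR system becomes
\begin{equation}
rn'=y+(\cD-2)n,\qquad ry'=4n+(1-\cD)y .
\label{eq:newt}
\end{equation}
Two identities follow by differentiation. For constants $q_i$,
\begin{align}
\left[r(n+y)(4n-y)\right]'&=2\cD(4n^2+y^2),\label{eq:id1}\\
\left[rU(q_1n^2+q_2ny+q_3y^2)\right]'&=U\big\{[(4\cD-9)q_1+4q_2]n^2+[2q_1+(2\cD-6)q_2+8q_3]ny+(q_2-3q_3)y^2\big\}.\label{eq:id2}
\end{align}
Outside the star $n+y=5Ar^2$ and $4n-y=15A\lambda/r^3$. The first identity therefore gives
\begin{equation}
I\equiv\int_0^R\cD(4n^2+y^2)\,dr=\frac R2(n+y)(4n-y)\Big|_R=\frac{75}{2}A^2\lambda .
\label{eq:I}
\end{equation}

The function $u$ in Eq.~\eqref{eq:u} is of higher order in $C$. Thus $P=16Ur$ and $Q\chi=8Ur(2n-y)$, while $\mu+\nu=\cD\nu$. The ingredients of Eq.~\eqref{eq:main} are
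\begin{subequations}
\begin{align}
s_1&=U[(48\cD-112)n-8(\cD-2)y], & \Sigma_Z&=\nu U[(16\cD+32)n-8\cD y],\\
s_2&=U[(48\cD-176)n+56y], & r\Sigma_n&=U[(96\cD-288)n+104y],\\
\frac{\delta\nu}{\nu}&=32U+\frac{\delta m}{m}, & r\Sigma_0&=-rn'\frac{\delta\nu}{\nu}-32Un+\frac{r\delta m'-2\delta m}{m}\,n .
\end{align}
\end{subequations}
The integrand of $J$ is then
\begin{equation}
U\left[(144-64\cD)n^2+(112-16\cD)ny-36y^2\right]+\frac{\delta m}{m}(4n^2+y^2)-\left(\frac{rny\,\delta m}{2m}\right)'.
\end{equation}
We subtract Eq.~\eqref{eq:id2} with $(q_1,q_2,q_3)=(-272,-216,60)/11$, whose boundary terms vanish at $r=0$ and $r=\infty$. This removes the entire exterior contribution. We also write $\delta m=-4\pi r^2\rho\,\xi$, where $\xi$ is the radial displacement of a fluid shell. The result is
\begin{equation}
\frac{\delta\Lambda}{\Lambda}=-\frac{5J}{I}
=-\frac5I\int_0^R\cD\left[\frac{128}{11}\,U\,n(3n+2y)-\frac{\xi}{r}\,(4n^2+y^2)\right]dr .
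\label{eq:weak}
\end{equation}
The first term is the correction at a fixed density profile. The second is the ordinary Newtonian response to a change of profile, of the kind studied in Ref.~\cite{YL}.

\subsection{EoS-independent Bound}

We bound the two terms of Eq.~\eqref{eq:weak} in turn, starting with the second.

The sGB terms add an inward acceleration $32U\nu$ to the hydrostatic equation. The fractional displacement $\vartheta=\xi/r$ is therefore the stationary point of
\begin{equation}
\frac12\int_0^R\left[\rho\frac{dp}{d\rho}\,r^2(r\vartheta'+3\vartheta)^2+4r^3p'\vartheta^2\right]dr+\int_0^R32U\nu\rho\,r^3\vartheta\,dr .
\end{equation}
The first integral is the standard energy of radial perturbations~\cite{ST}. It is positive definite for a radially stable star, so the stationary point is the unique minimum. Replacing $\vartheta$ by $-|\vartheta|$ preserves the first integral and cannot increase the second. Hence $\xi\le0$ everywhere. For incompressible matter, $\xi=0$.

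For the first term we need the range of $x=y/n$, which follows from the classical Clairaut-Radau argument~\cite{PW}. The density does not increase outward, so $0\le\cD\le3$. Equation~\eqref{eq:newt} gives
\begin{equation}
rx'=(1+x)(4-x)-2\cD x,\qquad x(0)=1 .
\end{equation}
The right-hand side is nonnegative at $x=1$ and nonpositive at $x=4$. Thus $1\le x\le4$.

Now use Eq.~\eqref{eq:id2} with $(q_1,q_2,q_3)=(26,3,1)/10$:
\begin{equation}
U\cD\,n(3n+2y)-\left[\frac{rU}{10}(26n^2+3ny+y^2)\right]'=\frac U5(3-\cD)\,n^2(37-7x)\ \ge\ 0 .
\label{eq:key}
\end{equation}
The quadratic form in the bracket satisfies
\begin{equation}
\tfrac1{10}(26n^2+3ny+y^2)=\tfrac12(n+y)(4n-y)+\tfrac35(y-n)^2 .
\end{equation}
Integrating Eq.~\eqref{eq:key} and using Eq.~\eqref{eq:I}, we find
\begin{equation}
\int_0^RU\cD\,n(3n+2y)\,dr\ \ge\ U(R)\,I=4\zeta C^6I .
\end{equation}
Inserting this and $\xi\le0$ into Eq.~\eqref{eq:weak} proves that, at $\order{\zeta}$ and at leading order in $C$, every radially stable star obeys
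\begin{equation}
\boxed{\;\frac{\delta\Lambda}{\Lambda}\le-\frac{2560}{11}\,\zeta C^6\;}
\label{eq:bound}
\end{equation}
Since $37-7x>0$, equality requires $\cD=3$ throughout the star. Conversely, a constant density star has $\cD=3$, $y=n$ and $\xi=0$, and attains equality. The constant cannot be improved.

\subsection{Size of the Effect}

Appendix~\ref{app:const} evaluates Eq.~\eqref{eq:main} for constant density through the first relativistic order:
\begin{equation}
\delta\Lambda=-\frac{1280}{11}\,\zeta C\left[1-\frac{39}{14}C+\order{C^2}\right],\qquad
\frac{\delta\Lambda}{\Lambda}=-\frac{2560}{11}\,\zeta C^6\left[1+\frac{41}{14}C+\order{C^2}\right].
\label{eq:const}
\end{equation}
The relativistic term enhances the fractional change. For the Newtonian polytrope $p\propto\rho^2$, Appendix~\ref{app:poly} gives
\begin{equation}
\frac{\delta\Lambda}{\Lambda}=-\frac{640\left[(99-\pi^2)\pi^3X+3\pi^2+12\right]}{11(15-\pi^2)}\,\zeta C^6\approx-2217\,\zeta C^6,
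\qquad \frac{\delta R}{R}=-128\pi^3X\zeta C^6\approx-221\,\zeta C^6 .
\label{eq:poly}
\end{equation}
In terms of the spherical Bessel function $j_1$ and the sine integral,
\begin{equation}
X=\int_0^\pi j_1(r)^4\,dr=\frac{8\,{\rm Si}(2\pi)-4\,{\rm Si}(4\pi)}{105}+\frac1{35\pi}-\frac1{7\pi^3}\approx0.05569 .
\end{equation}
About half of the polytropic shift comes from the smaller radius. The displacement of the $\Lambda$--$C$ curve itself is $\delta\Lambda/\Lambda-5\,\delta R/R\approx-1112\,\zeta C^6$.

The event GW230529 gives $\sqrt\alpha\lesssim0.28$~km~\cite{Sanger}. For $M=1.4M_\odot$ and $R=12$~km this means $\zeta C^6\lesssim4.4\times10^{-7}$. At this limit the two Newtonian models give $|\delta\Lambda/\Lambda|\approx10^{-4}$ and $10^{-3}$. These are only estimates for a real NS. They indicate that the $\Lambda$--$C$ test at this mass would need accuracy well below one percent, in both the data and the EoS, to compete with GW230529.

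\section{Conclusion and Discussion}
\label{sec:end}

We have shown that the gravitational quadrupolar deformability of a NS in shift-symmetric sGB gravity is unambiguous and equals the worldline coefficient. Its leading correction is given at any compactness by Eq.~\eqref{eq:main}. In the Newtonian limit the coupling reduces the deformability of every stable star. At given mass and radius, the fractional reduction is smallest for constant density.

Several questions remain. The inequality~\eqref{eq:bound} is proved only at leading order in $C$, and we do not know whether a relativistic version holds. We have not evaluated Eq.~\eqref{eq:main} for tabulated EoSs, and we derive no new observational limit on $\alpha$. Finally, our argument uses both $\ell=2$ and the absence of a scalar charge. Black holes, higher multipoles and the mixed scalar-tensor coefficient each require their own matching.

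\appendix

\section{Constant Density Star}
\label{app:const}

We set $R=1$, so that $M=C$, and keep two orders in $C$. We give $\chi$ in units of $\alpha$, and all $\order{\alpha^2}$ quantities in units of $64\pi\alpha^2$.

\subsection{GR Solution and Scalar Field}

Inside the star,
\begin{equation}
f=1-2Cr^2,\quad \nu=Cr\left[1+\tfrac12C(3+r^2)\right],\quad 4\pi(\rho+p)=3C\left[1+\tfrac12C(1-r^2)\right],\quad w=\frac{1+C(r^2-3)}{Cr}.
\end{equation}
The regular GR solution of Eqs.~\eqref{eq:system} is
\begin{equation}
n=r^2-\tfrac1{14}Cr^4,\qquad Z=-\tfrac12Cr^4-C^2\left(\tfrac34r^4+\tfrac17r^6\right).
\end{equation}
Continuity with Eq.~\eqref{eq:GRext} gives
\begin{equation}
A=\tfrac25\left(1+\tfrac{33}{14}C\right),\qquad B=\tfrac35\left(1-\tfrac{47}{14}C\right).
\end{equation}
This reproduces the known GR expansion $\Lambda=(1-40C/7)/(2C^5)$~\cite{Chan}.

The solution of Eq.~\eqref{eq:u} with continuous $u$ and $u'$ is $u=C^2(8r^2-\frac{40}{7}r^4)$ inside and $u=C^2(-16Ar^{-2}-\frac83Br^{-7}+\frac{72}{7}r^{-3})$ outside. Hence
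\begin{subequations}
\begin{align}
\chi^{\rm int}&=8Cr^2-C^2\left(4r^2+\tfrac{64}{7}r^4\right),\\
\chi^{\rm ext}&=-16A\left(\frac Cr+\frac{C^2}{r^2}\right)+B\left(\frac{24C}{r^6}+\frac{232C^2}{3r^7}\right)+\frac{72C^2}{7r^3}.
\end{align}
\end{subequations}
The term $24BC/r^6$ is sourced by the induced quadrupole. Near the surface it is of the same order as $-16AC/r$. It is omitted in Appendix~C of Ref.~\cite{SY}, so the two calculations already differ at this step.

\subsection{Background Correction}

We have $P=16C^2r[1+\frac32C(1-r^2)]$ inside and $P=16C^2/r^5$ outside. Equations~\eqref{eq:dbg} give $\delta m=8C^4r^5$ inside and $\delta m=\frac87C^4r^{-7}$ outside. The jump equals $3C\,\delta R$, so $\delta R=-\frac{16}{7}C^3$. We also find $4\pi\delta p=48C^4(1-r^2)$ and
\begin{equation}
\begin{array}{c|cc}
 & r<1 & r>1\\ \hline
-\delta f & 32C^3r^2+C^4(48r^2-32r^4) & 32C^3r^{-7}+\frac{16}{7}C^4r^{-8}\\[2pt]
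\delta(f\nu)/(f\nu) & 32C^2+72C^3(1-r^2) & 32C^2r^{-6}-\frac{48}{7}C^3r^{-7}
\end{array}
\end{equation}

\subsection{Tidal Deformability}

In the interior, substitution gives
\begin{subequations}
\begin{align}
s_1&=C^2r^2\left[24+C\left(32-\tfrac{548}{7}r^2\right)\right],\\
\Sigma_Z&=C^3r^3\left[56+C\left(116-\tfrac{352}{7}r^2\right)\right],\\
\Sigma_n+\Sigma_0&=C^2r\left[8-C(40+60r^2)\right].
\end{align}
\end{subequations}
The integrand of $J$ is $C^2r^4[-20+C(130+94r^2)]$, which integrates to $-4C^2+\frac{276}{7}C^3$. The Dirac term in $\delta\rho$ adds $-\frac32\delta R=\frac{24}{7}C^3$.

In the exterior, let $\mathcal A=Ar^2$, $\mathcal B=B/r^3$, $\varepsilon=C/r$ and $h=72C/7$. Then $w=1/\nu$ and
\begin{subequations}
\begin{align}
s_1&=C^2r^{-6}\left[(-48+160\varepsilon)\mathcal A-\left(128+\tfrac{1280}{3}\varepsilon\right)\mathcal B-2h\right],\\
\Sigma_Z/\nu&=C^2r^{-6}\left[32(1-\varepsilon)\mathcal A+\left(32+\tfrac{304}{3}\varepsilon\right)\mathcal B-2h\right],\\
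r(\Sigma_n+\Sigma_0)&=C^2r^{-6}\left[\left(32+\tfrac{528}{7}\varepsilon\right)\mathcal A-\left(328+\tfrac{24896}{21}\varepsilon\right)\mathcal B-4h\right].
\end{align}
\end{subequations}
The integrand is
\begin{equation}
\frac{C^2}{r^6}\left[\left(16-\tfrac{704}{7}\varepsilon\right)\mathcal A^2+\left(912+\tfrac{3248}{3}\varepsilon\right)\mathcal A\mathcal B-\left(4-\tfrac{216}{7}\varepsilon\right)\mathcal B^2+h(12\mathcal A+2\mathcal B)\right],
\end{equation}
and its integral is $\frac{428}{11}C^2+\frac{1884}{77}C^3$. The three contributions sum to
\begin{equation}
J=\frac{384}{11}C^2\left(1+\frac{27}{14}C\right).
\end{equation}
Restoring units in Eq.~\eqref{eq:main},
\begin{equation}
\delta\lambda=-\frac{20480\pi}{11}\frac{\alpha^2M^2}{R}\left(1-\frac{39}{14}C\right),
\end{equation}
which is Eq.~\eqref{eq:const}.

\subsection{Check from the Action}

Because the leading coefficient disagrees with Ref.~\cite{SY}, we rederive it without Eq.~\eqref{eq:main}. For a Newtonian potential $\Phi$, the scalar terms in Eq.~\eqref{eq:action} reduce to
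\begin{equation}
-\tfrac12|\nabla\varphi|^2-8\alpha\left(\Phi_{ij}-\delta_{ij}\nabla^2\Phi\right)\varphi_i\Phi_j .
\end{equation}
In hydrostatic equilibrium, the scalar equation is solved by $\varphi=-4\alpha|\nabla\Phi|^2-32\pi\alpha p$. Linearizing this solution reproduces the leading terms of $\chi$ above.

Next expand the action to second order in the perturbation $nY$ of $\Phi$. Its Newtonian part is proportional to $-\int(r^2n'^2+6n^2)dr+4\pi\rho\,n(1)^2/\nu(1)$. In this normalization, a small change of the action evaluated on the unperturbed solution equals $15A^2\delta\lambda$. With the factors of $\alpha$ restored,
\begin{equation}
15A^2\delta\lambda=64\pi\alpha\int_0^\infty\left[2r\varphi'n'^2+\frac6r(r\varphi')'n^2\right]dr+4\pi\int_0^\infty\left(r^2\chi'^2+6\chi^2\right)dr-3\,\frac{\delta\nu}{\nu}\bigg|_{r=1}.
\end{equation}
In units of $64\pi\alpha^2C^2$, the three terms are $-288/11$, $576/11$ and $-96$. Their sum is $-768/11$, which equals $-2J$ at leading order, as required.

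\section{Polytrope of Unit Index}
\label{app:poly}

Choose the unit of length so that $R=\pi$. Then $\rho\propto j_0$, $m\propto r^2j_1$, $n=j_2$ and $U=U_0j_1^2/r^2$, with $U_0=4\pi^4\zeta C^6$. Equation~\eqref{eq:I} gives $15A^2\lambda=(15-\pi^2)/(5\pi)$.

The corrected hydrostatic equation is $4\pi\rho'=-(1+32U)m/r^2$. Linearizing it gives
\begin{equation}
4\pi(m\,\delta\rho-\rho\,\delta m)'=-32Um^2/r^2 .
\end{equation}
Integrating to the surface, we obtain $\delta R=-\delta\rho(R)/\rho'(R)=-32U_0X$.

The second term of Eq.~\eqref{eq:weak} is the Newtonian response to the change of profile. It is most easily found from the second-order form of Eq.~\eqref{eq:newt},
\begin{equation}
(r^2n')'-6n=-Wr^2n,\qquad W=-4\pi r^2\rho'/m .
\end{equation}
By Green's identity it contributes $\int r^2n^2\,\delta W\,dr$ to $15A^2\delta\lambda$. For the corrected profile, $W=1+32U$ when $r<R+\delta R$, and $W=0$ outside. Adding the first term of Eq.~\eqref{eq:weak},
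\begin{equation}
15A^2\delta\lambda=32U_0\int_0^\pi j_1^2j_2^2\,dr+\frac{9}{\pi^2}\,\delta R-\frac{256}{11}\int_0^\pi U\cD\,n(3n+2y)\,dr .
\label{eq:polysum}
\end{equation}

Let $I_{k,l}=\int_0^\pi r^lj_1^{4-k}j_2^k\,dr$. The relations $j_1'=j_1/r-j_2$ and $j_2'=j_1-3j_2/r$ imply
\begin{equation}
(l+4-4k)I_{k,l-1}-(4-k)I_{k+1,l}+kI_{k-1,l}=3^k\pi^{l-4-k}.
\end{equation}
Using $(k,l)=(1,0)$, $(3,0)$, $(2,-1)$, $(0,1)$, $(2,1)$ and $(4,1)$, we find $I_{2,0}=X/3-\pi^{-5}$ and
\begin{equation}
\frac1{U_0}\int_0^\pi U\cD\,n(3n+2y)\,dr=6I_{1,-1}-15I_{2,-2}+11I_{3,-1}-2I_{2,0}-2I_{4,0}=\frac X3+\frac3{8\pi^3}+\frac1{8\pi^5}.
\end{equation}
Equation~\eqref{eq:polysum} becomes
\begin{equation}
15A^2\delta\lambda=\frac{32}{11}U_0\left[\left(1-\frac{99}{\pi^2}\right)X-\frac3{\pi^3}-\frac{12}{\pi^5}\right].
\end{equation}
Dividing by $15A^2\lambda$ gives Eq.~\eqref{eq:poly}.

\begin{thebibliography}{99}
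\bibitem{FH} \'E.~\'E.~Flanagan and T.~Hinderer, Phys. Rev. D \textbf{77}, 021502 (2008).
\bibitem{Hinderer} T.~Hinderer, Astrophys. J. \textbf{677}, 1216 (2008), arXiv:0711.2420.
\bibitem{LVC} B.~P.~Abbott \textit{et al.}, Phys. Rev. Lett. \textbf{121}, 161101 (2018).
\bibitem{Maselli} A.~Maselli, V.~Cardoso, V.~Ferrari, L.~Gualtieri and P.~Pani, Phys. Rev. D \textbf{88}, 023007 (2013).
\bibitem{SY} A.~Saffer and K.~Yagi, Phys. Rev. D \textbf{104}, 124052 (2021), arXiv:2110.02997.
\bibitem{Pani} P.~Pani, L.~Gualtieri, A.~Maselli and V.~Ferrari, Phys. Rev. D \textbf{92}, 024010 (2015).
\bibitem{Xu} R.~Xu, Y.~Gao and L.~Shao, arXiv:2111.06561.
\bibitem{Creci} G.~Creci, T.~Hinderer and J.~Steinhoff, arXiv:2308.11323.
\bibitem{Katagiri} T.~Katagiri, V.~Cardoso, T.~Ikeda and K.~Yagi, arXiv:2410.02531.
\bibitem{DTY} R.~F.~Diedrichs, S.~Tsujikawa and K.~Yagi, arXiv:2501.07998.
\bibitem{Wang} L.~Wang, L.~Lehner, M.~Micol and R.~Sturani, arXiv:2604.04259.
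\bibitem{YSY} K.~Yagi, L.~C.~Stein and N.~Yunes, Phys. Rev. D \textbf{93}, 024010 (2016).
\bibitem{Lehebel} A.~Leh\'ebel, E.~Babichev and C.~Charmousis, JCAP \textbf{07} (2017) 037.
\bibitem{SSY} A.~Saffer, H.~O.~Silva and N.~Yunes, Phys. Rev. D \textbf{100}, 044030 (2019).
\bibitem{KS} B.~Kol and M.~Smolkin, JHEP \textbf{02} (2012) 010.
\bibitem{YL} K.~L.~S.~Yip and P.~T.~Leung, arXiv:1709.02469.
\bibitem{ST} S.~L.~Shapiro and S.~A.~Teukolsky, \textit{Black Holes, White Dwarfs, and Neutron Stars} (Wiley, 1983), Ch.~6.
\bibitem{PW} E.~Poisson and C.~M.~Will, \textit{Gravity} (Cambridge University Press, 2014), Ch.~2.
\bibitem{Sanger} E.~M.~S\"anger \textit{et al.}, arXiv:2406.03568.
\bibitem{Chan} T.~K.~Chan, A.~P.~O.~Chan and P.~T.~Leung, Phys. Rev. D \textbf{91}, 044017 (2015).
\end{thebibliography}

\end{document}
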